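# Critical behaviour of backtracking search, and the $N^{-2/7}$ window of random Satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search tree built by unit propagation with backtracking on random $K$-SAT is studied at ratios $\alpha=(1-\epsilon)\alpha_R$ of clauses per variable, where $\alpha_R$ is the threshold of the algorithm without backtracking. We prove that, with high probability, the tree is linear in the number $N$ of variables if $\epsilon\ge N^{-2/7}\ln^4N$, and exponential if $\epsilon\to0$ with $\epsilon\le N^{-2/7}/\ln N$. The search is therefore already exponential throughout the $N^{-1/3}$ critical window of the backtrack-free algorithm, and at $\alpha_R$ itself. On the linear side, the probability of a dead end is $1/(N\epsilon^{7/2})$ up to logarithms. For mixtures of clause lengths the exponent is $\nu/(4\nu-1)$, where $\nu$ is the order of tangency of the trajectory to the contradiction line. A scaling function is conjectured.

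*Introduction.* Complete Satisfiability solvers alternate free choices with unit propagation (UP), and backtrack when they meet a contradiction. On random instances their running time passes from linear to exponential as clauses are added. Our aim is to locate this passage at finite $N$.

Without backtracking, the simplest such algorithm succeeds with positive probability below a threshold $\alpha_R$, equal to $8/3$ for 3-SAT [1,2]. Deroulers and Monasson [3,4] derived, non-rigorously, that its success probability scales as $\exp(-N^{1/6}\Phi)$ in a window of width $N^{-1/3}$ around $\alpha_R$. Their motivation was the onset of complexity in the complete solver. For solvers that do backtrack, the results known to us concern fixed ratios. Limited backtracking can raise the success probability to one below threshold [2]. The exponential phase has been analysed by physical methods [5], and exponential lower bounds are proved well above $\alpha_R$ [6].

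We prove that the complete solver has a different critical window, lying below the previous one. Most contradictions are repaired by flipping the last choice. An unsatisfiable set of 2-clauses cannot be repaired in this way, and the solver builds an exponential tree before escaping from it. Jia and Moore established a similar effect for graph colouring [7].

The exponent can be guessed as follows. At distance $\epsilon$ from their threshold, random 2-clauses are unsatisfiable with probability of order $1/(N\epsilon^3)$ [8,9]. The relevant implication chains are renewed once a fraction $\epsilon$ of the variables is assigned. The search stays this close to criticality for a fraction $\sqrt\epsilon$, which gives $1/(N\epsilon^{7/2})$ in all. The main difficulty in proving this is that each flip biases the remaining formula.

*Definitions and main result.* For $2\le j\le K$, each of the $2^j\binom Nj$ clauses of length $j$ occurs an independent Poisson number of times, with mean
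$$p_j=(1-\epsilon)\,\alpha_jN\Big/\Big[2^j\tbinom Nj\Big].$$
The fixed ratios $\alpha_j\ge0$ are critical in the following sense. The function
$$\delta(t)=(1-t)\sum_j\alpha_j\,j(j-1)\,2^{1-j}\,t^{j-2}$$
obeys, for some $t_c\in[0,1)$ and $\nu\ge2$,
$$c\,|t-t_c|^\nu\le1-\delta(t)\le C\,|t-t_c|^\nu\qquad(0\le t\le1).\tag{1}$$
Here and below $c,C$ denote positive constants, and $N$ is large. For 3-SAT, $\alpha_3=8/3$, $t_c=1/2$ and $\nu=2$.

We use the random rule R of [3] with chronological backtracking. A *node* is a partial assignment that leaves no unit or empty clause. At each node a free literal $x$ is drawn uniformly and independently. The algorithm sets $x$ to true and propagates. If this gives a contradiction, $x$ *fails*. Otherwise it gives a child node. The literal $\bar x$ is treated likewise, and the tree is searched depth first until all variables are assigned. Let $\mathcal N$ be the number of nodes visited.

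The *descent* is the branch that always takes the first existing child. It ends at a solution or at a *dead end*, where both $x$ and $\bar x$ fail. Let $D$ be the probability of a dead end. Without one, $\mathcal N\le N+1$.

**Theorem.** Let $\theta=\nu/(4\nu-1)$, so that $\theta=2/7$ when $\nu=2$.

(i) If $N^{-\theta}\ln^4N\le\epsilon<1$, then
$$D\le\frac{C\ln^{12}N}{N\epsilon^{4-1/\nu}}\to0 .$$
If moreover $\epsilon\le\ln^{-3}N$, then $D\ge c\big/\big(N\epsilon^{4-1/\nu}\ln N\big)$.

(ii) If $\epsilon\to0$, with either sign, and $\epsilon\le N^{-\theta}/\ln N$, then $\mathcal N\ge e^{cN}$ with probability tending to one.

Thus the solver takes exponential time on 3-SAT at $\alpha=8/3$, and even at $\alpha=8/3-N^{-0.3}$, although these instances are satisfiable with high probability [2].

*Analysis of the descent.* Consider a node with $T$ assigned and $n=N-T$ free variables. A clause is *live* if it is not satisfied and has at least two free variables. The *fresh* formula is the Poisson process of live clauses with their original means. In it, a given 2-clause on free variables has mean multiplicity $q_T=\sum_jp_j\binom T{j-2}$. We put
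$$\delta_T=2nq_T=(1-\epsilon)\,\delta(T/N)+O(1/N).\tag{2}$$
The increments of $q_T$ are nonnegative and $O(N^{-2})$. For small $\epsilon$ they are at least $cN^{-2}$ near $t_cN$, because $\delta(t)/(1-t)$ has derivative $(1-t_c)^{-2}$ at $t_c$.

Two properties of UP will be used repeatedly.

- Whether a propagation ends successfully at a given node depends only on the clauses that are not live at that node.
- A failing literal still fails when clauses are added.

We run UP with a first-in first-out queue, and call each assignment a *step*. Suppose $T'$ variables were assigned before a step. Then each remaining literal is forced at this step by an independent Poisson number of fresh clauses, with mean $q_{T'}$.

A clause $a\vee b$ gives the implications $\bar a\to b$ and $\bar b\to a$. A *path* is a chain of implications on distinct variables. A *loop* of length $\ell\ge2$ with *apex* $y$ is a chain $y\to z_1\to\dots\to z_{\ell-1}\to\bar y$ on $\ell$ distinct variables. A *lasso* from $x$ is a possibly empty path from $x$ to $y$, followed by an otherwise disjoint loop with apex $y$.

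We need two standard tools. Mecke's formula [10] states that, for a Poisson formula $F$,
$$\mathbb E\sum_{w\subset F}f(w,F)=\sum_wp(w)\,\mathbb E f(w,F+w).$$
Here $w$ runs over sets of distinct clauses and $p(w)$ is the product of their means. Harris's inequality [11] states that conditioning a product measure on an increasing event makes it stochastically larger.

*Linear regime.* The upper bound on $D$ rests on the following description of the remaining formula.

**Proposition.** Let $N^{-2/7}\le\gamma\le1/2$, and let $T_1/N$ be bounded away from 0 and 1. Assume $\delta_T\le1-\gamma$ for $T\le T_1$. Put $\chi_T=1/(1-\delta_T)$ and $G=\gamma^{-1}\ln^4N$. There is a coupling in which, outside an event of probability
$$O\Big(G^3N^{-2}\sum_{T\le T_1}\chi_T\Big),\tag{3}$$
the descent reaches a node with $T_1\le T\le T_1+O(G^2)$, where the remaining formula is a set $\Gamma$ of 2-clauses plus an independent fresh formula. The set $\Gamma$ involves at most $G$ variables and has at most one cycle per component.

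The proof has four parts. We write $L=100\gamma^{-1}\ln N$ and, at the current node,
$$\chi=\chi_T,\qquad\Delta=\chi/2n,\qquad\xi=\chi G^2/N\le N^{-1/8}.$$

**1. An auxiliary chain.** The set $\Gamma$ records the reasons for past flips, and is initially empty. Each of its components is either a path, or a loop with a tree of implications directed towards its apex. Let $B$ be the set of literals of these trees, apices included. These are exactly the literals that fail in $\Gamma$ alone.

A *witness* for $x$ is a set of at most $L$ fresh 2-clauses of one of two kinds:

- a possibly empty path from $x$ to $B$, which meets $\Gamma$ only at its end;
- a lasso from $x$ which avoids $\Gamma$.

Adding a witness preserves the form of $\Gamma$, and so does a successful propagation. Indeed, the latter can set a literal of $B$ only to false, which also removes all tree literals implying it. If it touches a loop, it sets the apex to false. This removes the whole tree and leaves at most a subpath of the loop.

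A *move* of the chain draws $x$ and a fresh formula. If $x$ does not fail, it is propagated. If $x$ has exactly one witness, that witness is added to $\Gamma$, the fresh formula is redrawn, and $\bar x$ is propagated. Satisfied clauses are then deleted from $\Gamma$.

The chain stops in all other cases, and also if $\bar x$ fails, if the propagation leading to the next node exceeds $CG^2$ steps, or if $\Gamma$ exceeds $G$ variables. A successful propagation leaves the live clauses outside $\Gamma$ fresh. Hence the redrawing is the only difference from the true descent.

**2. Estimates for one move.** A *collision* occurs if $x$ lies on a variable of $\Gamma$. It also occurs when a fresh clause forces a variable that belongs to $\Gamma$, waits in the queue, or is forced by another clause at the same step.

Until a collision, and for $O(G^2)$ steps, the queue length is a walk with Poisson arrivals and drift $-(1+O(\xi))/\chi$. Started at height $O(G)$, it stays $O(G)$ and hits zero within $O(G^2)$ steps, except with probability $N^{-10}$. This follows from the usual exponential martingale, and we discard such events. Each step then has a collision with probability $O(G/N)$.

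(a) Suppose the queue holds $O(G)$ consistent literals, and all consequences in $\Gamma$ of assigned or queued literals are themselves assigned or queued. The walk lasts $O(\chi G)$ steps on average. So, with probability $1-O(\xi)$, there is no further collision and the propagation succeeds.

(b) Starting from $x$ alone, a collision has probability $O(\chi G/N)$. Let $\tau$ be the number of steps up to the first collision or the end. The mean final height is $O(\xi)$, so Wald's identity gives $\mathbb E\tau=(1+O(\xi))\chi$. Runs with a collision contribute $O(G^2\cdot\chi G/N)=o(\chi)$ to this mean. A move therefore assigns at least $\chi/2$ variables on average.

(c) Let $Z$ be a set of literals outside $B$, on distinct variables of $\Gamma$. The first collision is a single one, landing in $Z$, with probability at least
$$(1-O(\xi))\,|Z|\,\big(1/2n+q_T\,\mathbb E\tau\big)=(1-O(\xi))\,|Z|\Delta .$$
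Here we used $1+\delta_T\chi=\chi$. We queue its consequences in $\Gamma$, which are consistent, and apply (a). This gives
$$\mathbb P(\text{the move assigns a literal of }Z)\ge(1-O(\xi))\,|Z|\Delta .\tag{4}$$

(d) We count paths and lassos, averaging over $x$. A witness ending at a given $z\in B$, of length at least $m$, has probability at most $\Delta\delta_T^m$. A lasso with loop length $\ell$, and stem length at least $m$, has probability at most $\Delta\delta_T^{\ell+m}$. The mean number of witnesses is $O(\chi G/N)$.

Given a witness $w$, the remaining clauses are fresh by Mecke's formula. A second witness must leave $w$. It then contains a fresh path from $w$ to a variable of $\Gamma+w$, or a fresh lasso starting on $w$. The mean number of these is $O(Lq_T(G\chi+\chi^2))=O(\xi)$. Conditioning on uniqueness thus changes the law of the remaining clauses by $O(\xi)$ in total variation, which bounds the cost of redrawing. Also, $\bar x$ does not fail in $\Gamma+w$ alone. By (a), it fails with probability $O(\xi)$.

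(e) It remains to consider failure without a witness. Suppose the first collision neither lands in $B$ nor produces opposite literals. Then failure, or an overlong propagation, needs a second collision. By (a) and (b), this has total probability $O(\xi\chi G/N)$, which also covers two collisions at one step.

Otherwise, the ancestral line of the colliding literal, or the two lines of the opposite literals, form a witness, with two exceptions. A line may be longer than $L/2$, which has probability at most $(1-\gamma/2)^{L/2}\le N^{-10}$. Or it may use a clause that had three or more free variables at the start of the move.

Such clauses become unit at rate $O(G^2/N)$ per step. They and their descendants number $O(\chi^2G^2/N)$ on average. Each takes part in the first collision with probability $O(G/N)$, since it waits $O(G)$ steps in the queue.

Altogether, apart from the size limit on $\Gamma$, a move stops the chain or breaks the coupling with probability
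$$O(\chi^2G^3/N^2).\tag{5}$$
By (b), the sum of $\chi^2$ over all moves has mean $O(\sum_{T\le T_1}\chi_T)$. Summing (5) gives (3). We must still show that $\Gamma$ stays small.

**3. Size of the trees.** The trees gain grafted paths by (d) and are cut by (4), much as in the root growth and regrafting process of [12]. The two rates balance to leading order, and the following potential uses this balance.

Call $A\subset B$ an *antichain* if no member implies another in $\Gamma$. Let $s=s(A)$ be the number of variables in the union of the lassos of its members. Put $\lambda=1/\ln N$. For a parameter $u_0\le N$ and $0<u\le u_0$, define
$$Y(u)=\sum_Aa(u)^{|A|}\,e^{(\gamma-u)s(A)},\qquad a(u)=\lambda u\,(u/u_0)^{4\lambda}.$$
The empty antichain is included, and $Y=0$ after a stopping move. We start from $u=u_0$, and each move replaces $u$ by $u'=u-(1-2\lambda)\Delta$.

An antichain disappears if any of its $s$ variables is assigned. By (4), it survives with probability at most $1-(1-\lambda)s\Delta$.

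A new antichain contains one new literal, and arises from an old antichain $A$ in one of three ways:

- a member of $A$ is extended by a path, which keeps $|A|$;
- a path is attached at one of at most $s$ other literals, which increases $|A|$ by one;
- a new lasso is added, which also increases $|A|$ by one.

Use (d), $\delta_Te^\gamma\le1$ and $\sum_{m\ge1}e^{-u'm}\le1/u'$. The mean of $Y(u')$ after the move is at most
$$\sum_Aa(u')^{|A|}e^{(\gamma-u')s}\Big[1-(1-\lambda)s\Delta+\Delta\,\frac{|A|+s\,a(u')}{u'}+\Delta\,\frac{a(u')}{u'^2}\Big].$$
Since $a(u')\le\lambda u'$, the bracket is at most
$$\exp\big[-(1-2\lambda)s\Delta+|A|\Delta/u'+\lambda\Delta/u'\big].$$

The first term in this exponent cancels the change in $e^{-us}$. While $u\ge\gamma/4$ we have $\Delta/u=o(\lambda)$. Hence $a(u')/a(u)\le e^{-\Delta/u'}$, which absorbs the second term, and $e^{\lambda\Delta/u'}\le(u/u')^{2\lambda}$. Thus $u^{2\lambda}Y(u)$ is a nonnegative supermartingale in this range.

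Call the sum of $\Delta$ over past moves the *clock*. It never exceeds $C/\gamma$. Let $u_0$ run over the multiples of $\gamma/8$ up to $N$, of which there are at most $N^2$. At every move, one of them gives $u\in[\gamma/4,\gamma/2]$, and then $a(u)\ge c\gamma/\ln N$. By the maximal inequality, with probability $1-O(N^{-3})$ all these values of $Y$ are at most $N^6$.

Taking $|A|=1$ shows that every lasso in $\Gamma$ has $s\le14\gamma^{-1}\ln N\le L$. Now suppose $|B|\ge G/2$, and put $r=\lceil\ln N\rceil$. At most $r^2L|B|^{r-1}\le|B|^r/2$ ordered $r$-tuples contain two equal or comparable members. Therefore
$$Y\ge\tfrac12\,(a|B|/r)^r\ge\tfrac12\,(c\ln^2N)^r>N^6,$$
a contradiction. So $|B|<G/2$.

**4. Size of the loops and their remnants.** By (4), a given stretch of $m$ inner variables of a loop stays in $\Gamma$ for clock time $v$ with probability at most $e^{-mv/2}$. There are at most $NL^2$ stretches. So, with probability $1-O(N^{-3})$, every loop of age $v$ retains at most $\min(L,20v^{-1}\ln N)$ inner variables.

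By (d), a move creates a loop with probability at most $\Delta/\gamma$. A Chernoff bound shows that, with probability $1-O(N^{-3})$, every clock interval of length $v$ sees $O(v/\gamma+\ln N)$ new loops. Summing over ages below $\gamma$ and over dyadic ranges above it gives $O(\gamma^{-1}\ln^2N)$ variables. Hence $\Gamma$ stays within its size limit, and the Proposition is proved. ∎

To obtain the upper bound in (i), take $\gamma=\epsilon/2$ and $T_1=(1-\eta_0)N$, with $\eta_0$ a small constant. By (1) and (2), $\sum_T\chi_T=O(N\epsilon^{1/\nu-1})$. So (3) is the announced bound, and it remains to finish the descent.

For small $\eta_0$, the clause–variable incidence graph of the fresh formula has branching number below $1/2$. A component of the full remaining formula with two cycles requires one of three things: a fresh path with both ends in $\Gamma$, a fresh cycle joined to $\Gamma$, or a connected fresh subgraph with two cycles. Their mean numbers are $O(G^2/N)$, $O(G/N)$ and $O(1/N)$, all within (3).

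If they are absent, any $m$ remaining clauses involve at least $m$ variables. Hall's theorem then gives each clause its own variable, so the formula is satisfiable. The same holds at every later node, and no dead end occurs.

*Critical regime.* We now show that the descent meets an unsatisfiable node. Let $\epsilon\to0$ and $\epsilon\le g$, where $N^{-\theta}/\ln N\le g\le\ln^{-3}N$. Note that $Ng^3\to\infty$. Let $I$ be the set of integers in $(t_cN,\,t_cN+Ng^{1/\nu}]$. On $I$, and on the interval twice as long, $\delta_T\ge1-O(g)$.

Here only the sign of the bias matters. Condition on the nodes reached, the literals drawn, and the clauses that are no longer live. All that is known about the live clauses is that the flipped literals failed, which is an increasing event. By Harris's inequality, the live clauses dominate a fresh formula. This remains true during a propagation, given the clauses inspected so far.

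**1. Rate of contradictions.** Let $\beta\to0$ with $N\beta^3\to\infty$. Suppose $\delta_T\ge1-\beta$ over a block of $\lceil\beta^{-2}\rceil$ steps, with $n$ of order $N$. Whatever the past,
$$\mathbb P(\text{the block is completed without contradiction})\le1-c/(N\beta^3).\tag{6}$$
This holds whether or not free choices refill an empty queue.

To see it, let $Q$ be the queue length. While $Q\le\beta N$, the numbers of new distinct literals dominate independent binomial variables of mean $1-O(\beta)$ and variance close to one. By Donsker's theorem, with probability at least $c$ the walk they drive exceeds $1/\beta$ throughout the second half of the block. The queue lies above this walk. If $Q$ ever exceeds $\beta N$, it stays above $1/\beta$ for the rest of the block anyway.

Clauses forcing the negation of a queued literal involve other variables than these arrivals. They give a contradiction with probability at least $cQ/N$ per step, and (6) follows.

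Apply (6) with $\beta=O(g)$ to each of the at most $2N$ propagations of the descent. With high probability, no successful propagation covers more than $CgN\ln N$ values of $T$ in the doubled interval.

**2. Failing literals.** The *spine* $S(E)$ of a set $E$ of 2-clauses is the set of literals that imply their own negation [8]. Let $E$ be a Poisson 2-SAT formula on $n$ variables, with $n$ of order $N$ and mean out-degree at least $1-O(g)$. We claim that for each $\eta>0$ there is $c_\eta>0$ such that
$$\mathbb P\big(|S(E)|<c_\eta g^{-2}\big)\le\eta .\tag{7}$$

By monotonicity and rescaling $g$, assume the mean out-degree is $1-g$. Run rule R on $E$ without backtracking for $2^kgn$ steps. Between steps $2^ign$ and $2^{i+1}gn$, (6) applies with $\beta=2^{i+2}g$, to a number of blocks of order $N\beta^3$. So a contradiction occurs with probability at least $1-(1-c)^k$, which exceeds $1-\eta/3$ for large fixed $k$. The last free choice before it belongs to $S(E)$.

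The number of free choices is at most one plus the maximal excess of steps over arrivals. With high probability the queue is $O_k(gN)$, so arrivals have mean $1-O_k(g)$ per step. Doob's inequality then bounds the number of choices by $O_k(g^2N)$, since $\sqrt{gN}=o(g^2N)$.

Given $E$, each choice is uniform among at least $n$ literals. If $|S(E)|<c_\eta g^{-2}$, one of these choices falls in $S(E)$ with probability $O_k(c_\eta)$. Taking $c_\eta$ small proves (7).

**3. The decisive clause.** Number the literals assigned by the descent $\ell_1,\ell_2,\dots$, ordering those of one propagation by variable index. Let $\sigma_i$ be the first node containing $\ell_i$, and $T(i)$ its size.

Let $E_i$ consist of the live clauses at $\sigma_i$ that have exactly two free variables, and whose other literals are falsified by $\ell_1,\dots,\ell_i$. Define $E_i^-$ in the same way with $\ell_1,\dots,\ell_{i-1}$. Let $\mathcal G$ be the event that the descent gets through $I$ with $E_i$ satisfiable for all $i\le\max I$.

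Consider the first $i$ for which $E_i$ is unsatisfiable. Call a clause $w\in E_i\setminus E_i^-$ *decisive* if $E_i^-+w$ is unsatisfiable and $E_i-w$ is satisfiable. There is at most one decisive clause, since a second one $w'$ would give $E_i^-+w'\subset E_i-w$.

Now take a formula in $\mathcal G$, an index $i\in I$, and two literals $a,b\in S(E_i^-)$. Add a clause consisting of $a$, $b$, $\bar\ell_i$, and possibly literals falsified earlier. This clause is never unit in a successful propagation up to $\sigma_i$, and failing literals still fail. The descent is therefore unchanged up to $\sigma_i$, and the new clause is decisive.

For given $a,b$, such clauses have total mean $q_i-q_{i-1}\ge cN^{-2}$. Mecke's formula yields
$$1-\mathbb P(\mathcal G)\ge cN^{-2}\;\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{i\in I}\binom{|S(E_i^-)|}2\Big].\tag{8}$$
This is a dynamical version of the spine argument of [8].

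Call $i\in I$ *useful* if $T(i)-i\le gN$. Given the history up to $\sigma_i$, the set $E_i^-$ then dominates a Poisson formula of mean out-degree $1-O(g)$, so (7) applies.

By part 1, a propagation that ends in $I$ and covers $m$ of its values supplies at least $m/(C\ln N)$ useful indices. Also $gN\ln N=o(|I|)$. So on $\mathcal G$, outside an event of probability $o(1)$, there are at least $U=cNg^{1/\nu}/\ln N$ useful indices.

We apply (7) to each of the first $U$ useful indices, without conditioning on $\mathcal G$. Inserting the result in (8) gives
$$1-\mathbb P(\mathcal G)\ge\frac{c'_\eta}{Ng^{4-1/\nu}\ln N}\,\big(\mathbb P(\mathcal G)-\eta-o(1)\big).\tag{9}$$

Outside $\mathcal G$, the descent meets a node whose remaining formula is unsatisfiable, and so it must reach a dead end. For the lower bound in (i), take $g=\epsilon$ and $\eta=1/2$, and use $1-\mathbb P(\mathcal G)\le D\to0$.

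Under the hypotheses of (ii), take $g=N^{-\theta}/\ln N$. The prefactor in (9) diverges for every $\eta$, so $\mathbb P(\mathcal G)\to0$. By part 1, the descent then meets an unsatisfiable node with $T\le t_cN+o(N)$, with high probability.

*Exponential regime.* We complete the proof of (ii). If $t_c>0$, choose $T_1=t_cN-o(N)$ such that $\delta_T\le1-1/\ln N$ for $T\le T_1$. Let $\sigma_-$ be the node given by the Proposition, with $\gamma=1/\ln N$. If $t_c=0$, let $\sigma_-$ be the root. In both cases, with high probability, the formula at $\sigma_-$ is fresh apart from polylogarithmically many clauses, and $\delta_T\to1$ there.

Let $\sigma_*$ be the first unsatisfiable node of the descent at or after $\sigma_-$. With high probability it exists and has only $o(N)$ more variables assigned. The solver visits the whole subtree below it. Given the formula and $\sigma_*$, the choices in this subtree are still independent and uniform.

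Call a literal *$k$-tame* at a node if its propagation succeeds within $k$ steps. Two explorations of bounded length meet with probability $o(1)$. By Chebyshev's inequality, the fraction of $k$-tame literals at $\sigma_-$ converges to the probability that a Poisson(1) branching tree has at most $k$ vertices. This limit tends to one as $k\to\infty$.

Tameness persists unless a variable within distance $k$ is assigned, two variables being adjacent when they share a clause. Degrees are Poisson with bounded mean. Hence, with high probability, the $\kappa N$ largest degrees sum to a fraction of $N$ that vanishes with $\kappa$. Iterating this $k$ times bounds the $k$-neighbourhood of every small set.

Consequently, for each $\eta>0$ there are $k$ and $\kappa>0$ with the following property, with high probability. At every node extending $\sigma_-$ by at most $\kappa N$ variables, both literals are $k$-tame for a fraction at least $1-\eta$ of the free variables.

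First take $\eta=0.1$. Consider any node extending $\sigma_-$ by at most $\kappa N/2$ variables. For $\lfloor\kappa N/2k\rfloor$ generations, its subtree dominates a branching process with two children with probability $0.9$ and none otherwise. So it has at least $e^{cN}$ nodes with probability at least some $c_0>0$.

Next fix $m$ and use a smaller $\eta$. With probability at least $1-2^m\eta-o(1)$, the first $m$ generations below $\sigma_*$ form a complete binary tree, with propagations of bounded length. Its $2^m$ leaves have conditionally independent subtrees. Therefore
$$\limsup_{N\to\infty}\mathbb P(\mathcal N<e^{cN})\le2^m\eta+(1-c_0)^{2^m}.$$
Letting $\eta\to0$ and then $m\to\infty$ finishes the proof of the Theorem. ∎

*Scaling function.* This section is heuristic, and its conclusion is a conjecture. We expect a logarithm to be really present in the location of the window.

Per unit of clock, a literal of $B$ at distance $d$ from the apex of a loop of length $\ell$ is removed at rate $d+2\ell-1$. Balancing this against grafting gives a stationary mean number $\delta_T^{d+\ell}/(4\ell-2)$ of such literals. At depth $1\ll d\ll\chi$, the width of $B$ then has mean $\frac14\ln d$. The same balance for pairs gives variance $\frac14\ln^2d$.

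These are the moments of a critical branching process in the time $\ln d$, with unit birth and death rates and immigration rate $1/4$. We thus model the width at depth $\chi^\rho$ by $Z_\rho\ln\chi$, where $Z_\rho/\rho$ has the Gamma law of shape $1/4$. The spine then has size about $Z_1\chi^2\ln\chi$.

For 3-SAT, new 2-clauses make the formula unsatisfiable at rate $|S|^2/N$ per unit of $t=T/N$. Near $t_c$ we have $1/\chi\simeq\epsilon+4(t-\frac12)^2$, so $\int\chi^4dt\simeq\frac{5\pi}{32}\epsilon^{-7/2}$. Structures of depth $d$ live for a time $1/d$, while the critical stretch lasts $\sqrt\epsilon$. Hence $Z=Z_{1/2}$ is frozen during this stretch, and deeper levels average out, giving $\mathbb E(Z_1^2\mid Z)=Z^2+\frac54Z+\frac5{64}$.

For $\epsilon=xN^{-2/7}(\ln N)^{4/7}$ with $x>0$, this predicts
$$1-D\;\longrightarrow\;\mathbb E\exp\Big[-\frac{5\pi}{392}\,x^{-7/2}\Big(Z^2+\frac54Z+\frac5{64}\Big)\Big],\qquad2Z\sim\mathrm{Gamma}(1/4).$$
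The Theorem confirms the exponents $2/7$ and $7/2$ in this formula. It does not establish the power $4/7$ or the limit law.

*Universality.* The proof uses the input distribution only through (1), so the window exponent depends only on $\nu$. For pure $K$-SAT with any $K\ge3$,
$$t_c=\frac{K-2}{K-1},\qquad\alpha_R=\frac{2^{K-1}}K\Big(\frac{K-1}{K-2}\Big)^{K-2},\qquad\nu=2,$$
and $\theta=2/7$. The same exponent holds for mixtures of 2- and 3-clauses in which the fraction of 3-clauses is at least $2/5$.

For the tuned ratios $\alpha_j=2^{j-1}/[j(j-1)]$ considered in [3], one has $\delta(t)=1-t^{K-1}$. Then $\theta=(K-1)/(4K-5)$, which decreases to $1/4$ as $K$ grows. In every case $\theta<1/3$, so the search becomes exponential before the $N^{-1/3}$ window of [3] is reached.

We have treated rule R with a Poisson number of clauses. We expect the same exponents for a fixed number of clauses, and for other random choice rules with a tangent trajectory, but have not proved this. A proof of the scaling function would require following $\Gamma$ through the rare moves at which our auxiliary chain stops.
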